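# Stationary streams and the limits of maximal streams and minimal cutsets in first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give bounded i.i.d. capacities to the edges of $\mathbb Z^d/n$, $d\ge2$, and let a fluid cross a Lipschitz domain between two parts of its boundary. Cerf and Théret showed that the maximal streams and the minimal cutsets approach the solutions of a deterministic max-flow problem and of its dual min-cut problem. We give a short proof of these results. Averaging optimal flows over translations produces stationary divergence-free streams whose means recover the flow constant. Testing a cutset against these streams yields both its compactness and the sharp lower bound on its capacity. The argument needs no bound of surface order on the size of a cutset, no covering or local modification of surfaces, and no polyhedral approximation.

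## 1. First definitions and main results

This section introduces the discrete model, the two limiting problems and the theorems. The theorems are those of Cerf and Théret [9]. The contribution of this paper is their proof.

### 1.1. Discrete streams, cutsets and flows

Let $d\ge 2$. The edges of $\mathbb Z^d$ carry i.i.d. nonnegative capacities $t(e)$ with law $\Lambda$, and the edges of $\mathbb Z^d_n=\mathbb Z^d/n$ inherit them by rescaling. Section 7.3 extends the results to every other coupling of the lattices $\mathbb Z^d_n$.

Let $\mathbf e_1,\dots,\mathbf e_d$ be the canonical basis, and let $t_i(x)$ be the capacity of the edge $[x,x+\mathbf e_i/n]$. A motion of fluid is described by a field $f:\mathbb Z^d_n\to\mathbb R^d$, where $f_i(x)$ is the signed amount sent from $x$ to $x+\mathbf e_i/n$. The net amount leaving $x$ is
$$\operatorname{div}f(x)=\sum_{i=1}^d\big(f_i(x)-f_i(x-\mathbf e_i/n)\big).$$
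For a set of edges $E$, put $V(E)=\sum_{e\in E}t(e)$. For $A\subset\mathbb Z^d_n$, let $\partial^eA$ be the set of all lattice edges with exactly one endpoint in $A$, and let $\widehat A=A+[-\frac1{2n},\frac1{2n}]^d$. The cardinality of a finite set is denoted by $|\cdot|$.

Let $\Omega\subset\mathbb R^d$ be a domain with boundary $\Gamma$, and let $\Gamma^1,\Gamma^2\subset\Gamma$. Their discrete versions are
$$\begin{aligned}
\Omega_n&=\{x\in\mathbb Z^d_n: d_\infty(x,\Omega)<1/n\},\\
\Gamma_n&=\{x\in\Omega_n: x\text{ has a neighbour outside }\Omega_n\},\\
\Gamma^i_n&=\{x\in\Gamma_n: d_\infty(x,\Gamma^i)<1/n,\ d_\infty(x,\Gamma^{3-i})\ge1/n\},\qquad i=1,2.
\end{aligned}$$
Let $\Pi_n$ be the set of edges with both endpoints in $\Omega_n$.

A field $f$ is *admissible* if it vanishes on the edges outside $\Pi_n$, satisfies $|f_i|\le t_i$, and has zero divergence outside $\Gamma^1_n\cup\Gamma^2_n$. Its flow is $\sum_{x\in\Gamma^1_n}\operatorname{div}f(x)$, and $\phi_n$ is the largest possible flow. The associated *stream* is the vector measure
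$$\mu_n=\frac1{n^d}\sum_{x,i}f_i(x)\,\mathbf e_i\,\delta_{x+\mathbf e_i/(2n)}.$$
It is *maximal* if the flow equals $\phi_n$ and no edge carries fluid from $\Omega_n\setminus\Gamma^1_n$ into $\Gamma^1_n$. Maximal streams exist by the max-flow min-cut theorem for directed graphs, since the last restriction changes the capacity of no cut.

A *cutset* is a subset of $\Pi_n$ that meets every path of $\Pi_n$ from $\Gamma^1_n$ to $\Gamma^2_n$ and has no proper subset with this property. The least capacity of a cutset is $\phi_n$. A cutset is *minimal* if it has capacity $\phi_n$ and has the fewest edges among such cutsets. For a cutset $E$, let $r(E)$ be the set of vertices joined to $\Gamma^1_n$ in $\Pi_n\setminus E$, and let $R(E)=\widehat{r(E)}$.

### 1.2. The limiting objects

Let $v$ be a unit vector, $S$ a unit $(d-1)$-dimensional cube centred at $0$ and orthogonal to $v$, and $h>0$. Consider the vertices of $\mathbb Z^d_n$ in the cylinder $S+[-h,h]v$ that have a neighbour outside it. Those with $x\cdot v<0$ form the lower boundary, and those with $x\cdot v>0$ form the upper boundary. Let $\tau_n(S,h)$ be the maximal flow inside the cylinder from the lower to the upper boundary. The *flow constant* is
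$$\nu(v)=\lim_{n\to\infty}\frac{\mathbb E\,\tau_n(S,h)}{n^{d-1}}.\tag{1.1}$$

A field $\sigma\in L^\infty(\mathbb R^d,\mathbb R^d)$ is an *admissible continuous stream* if:

- $\sigma=0$ a.e. outside $\Omega$, and $\operatorname{div}\sigma=0$ in $\Omega$ as a distribution;
- almost everywhere, $\sigma\cdot v\le\nu(v)$ for all unit vectors $v$;
- $\sigma\cdot v_\Omega\le0$ on $\Gamma^1$ and $\sigma\cdot v_\Omega=0$ on $\Gamma\setminus(\Gamma^1\cup\Gamma^2)$, $\mathcal H^{d-1}$-a.e.

Here $v_\Omega$ is the exterior normal, and $\sigma\cdot v_\Omega$ is the normal trace recalled in Section 2.1. Put
$$\operatorname{flow}(\sigma)=-\int_{\Gamma^1}\sigma\cdot v_\Omega\,d\mathcal H^{d-1}.$$
Let $\phi^b_\Omega$ be the supremum of these flows, and $\Sigma^b$ the set of admissible streams attaining it.

For $F\subset\Omega$ of finite perimeter in $\Omega$, with reduced boundary $\partial^*F$ and exterior normal $v_F$, put
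$$\operatorname{cap}(F)=\int_{(\Omega\cup\Gamma^2)\cap\partial^*F}\nu(v_F)\,d\mathcal H^{d-1}+\int_{\Gamma^1\cap\partial^*(\Omega\setminus F)}\nu(v_\Omega)\,d\mathcal H^{d-1}.$$
Let $\phi^a_\Omega$ be the infimum of these capacities, and $\Sigma^a$ the family of sets attaining it. We compare sets with the distance $\mathfrak d(F,F')=\mathcal L^d(F\triangle F')$.

### 1.3. Main results

**(H1)** The set $\Omega$ is a bounded connected open Lipschitz domain. The sets $\Gamma^1,\Gamma^2$ are open in $\Gamma$ and at positive distance from each other, and their relative boundaries are $\mathcal H^{d-1}$-negligible.

**(H2)** $\Lambda([0,M])=1$ for some $0<M<\infty$.

**(H3)** $\Lambda(\{0\})<1-p_c(d)$, where $p_c(d)$ is the threshold of bond percolation on $\mathbb Z^d$.

**Theorem 1.1 (Maximal streams).** *Assume* (H1) *and* (H2). *Almost surely, for every sequence $(\mu_n)$ of maximal streams and every bounded continuous $\psi:\mathbb R^d\to\mathbb R$,*
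$$\lim_{n\to\infty}\ \inf_{\sigma\in\Sigma^b}\Big\|\int\psi\,d\mu_n-\int\psi\,\sigma\,d\mathcal L^d\Big\|=0.$$

**Theorem 1.2 (Minimal cutsets).** *Assume* (H1), (H2) *and* (H3). *Almost surely, for every sequence $(E_n)$ of minimal cutsets,*
$$\lim_{n\to\infty}\ \inf_{F\in\Sigma^a}\mathfrak d(R(E_n),F)=0.$$

In particular, the discrete solutions converge whenever the limiting problem has a unique solution. The same proof gives the next two results.

**Theorem 1.3 (Max-flow min-cut theorem).** *Under* (H1) *and* (H2), *the sets $\Sigma^a$ and $\Sigma^b$ are nonempty, and $\phi^a_\Omega=\phi^b_\Omega=:\phi_\Omega$.*

**Theorem 1.4 (Maximal flows).** *Under* (H1) *and* (H2), *$\phi_n/n^{d-1}\to\phi_\Omega$ almost surely.*

**Remark.** In [9], $\Gamma$ is also required to lie in finitely many $\mathcal C^1$ hypersurfaces that meet transversally. That assumption is not needed here.

From now on (H1) and (H2) hold. Integrals written without a measure are Lebesgue integrals. Unless stated otherwise, constants $C$ depend only on $d$, $M$ and $\Omega$.

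## 2. Background

### 2.1. Geometric tools

We use three classical facts. See [3, Chapter 3] for the first two, and [4] or [19, Theorem 2.3] for the third.

**(G1)** If $F$ is bounded and has finite perimeter in $\mathbb R^d$, then $\int_F\operatorname{div}X=\int_{\partial^*F}X\cdot v_F\,d\mathcal H^{d-1}$ for every $\mathcal C^1$ vector field $X$.

**(G2)** A set $F\subset\Omega$ has finite perimeter in $\Omega$ if and only if it has finite perimeter in $\mathbb R^d$. In that case, up to $\mathcal H^{d-1}$-negligible sets, $\Gamma$ is the disjoint union of $\Gamma\cap\partial^*F$, on which $v_F=v_\Omega$, and $\Gamma\cap\partial^*(\Omega\setminus F)$, on which $v_{\Omega\setminus F}=v_\Omega$.

**(G3)** If $\sigma$ is bounded and divergence-free in $\Omega$, there is a unique function $\sigma\cdot v_\Omega\in L^\infty(\Gamma)$ such that $\int_\Gamma\psi\,\sigma\cdot v_\Omega\,d\mathcal H^{d-1}=\int_\Omega\sigma\cdot\nabla\psi$ for all $\psi\in\mathcal C_c^\infty(\mathbb R^d)$.

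*The discrete boundary.* Let $x\in\Gamma_n$, and let $y\notin\Omega_n$ be a neighbour of $x$. The cube $x+(-1/n,1/n)^d$ meets $\Omega$. It also contains the midpoint of $[x,y]$, which is not in $\Omega$. Hence it meets $\Gamma$. It follows that
$$x\in\Gamma_n\setminus\Gamma_n^i\ \Longrightarrow\ d_\infty(x,\Gamma\setminus\Gamma^i)<1/n.\tag{2.1}$$
Since finitely many Lipschitz graphs cover $\Gamma$, it also follows that
$$|\Gamma_n|\le Cn^{d-1},\qquad \phi_n\le Cn^{d-1},\qquad \mathfrak d(\widehat\Omega_n,\Omega)\to0.\tag{2.2}$$

*Interpolation.* We extend a field $f$ on $\mathbb Z^d_n$ to a field $I_nf$ on $\mathbb R^d$ by the Raviart–Thomas rule. On the cube $\widehat{\{x\}}$, the $i$-th component of $I_nf$ is the affine function of the $i$-th coordinate that goes from $f_i(x-\mathbf e_i/n)$ on the lower face to $f_i(x)$ on the upper face.

Let $\pi(e)$ be the face shared by the cubes around the endpoints of an edge $e$. On both sides of $\pi(e)$, the normal component of $I_nf$ equals the amount carried by $e$. So the distribution $\operatorname{div}I_nf$ is the function equal to $n\operatorname{div}f(x)$ on $\widehat{\{x\}}$. Constant fields are preserved by $I_n$.

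### 2.2. Probabilistic background

**(P1)** The limit (1.1) exists and does not depend on $S$ or $h$. The function $\nu$ is even and continuous. It is positive everywhere under (H3), and vanishes identically otherwise. See [20]. Existence comes from subadditivity, and the positivity criterion from [11, 21, 22].

**(P2)** Bernoulli bond percolation on $\mathbb Z^d$ has almost surely at most one infinite cluster [1].

Let $\omega$ denote the configuration of capacities on $\mathbb Z^d$. Define the shifts by $t_i(y,\theta_x\omega)=t_i(x+y,\omega)$.

**(P3)** For a bounded measurable function $X$ of $\omega$, the averages of $X\circ\theta_x$ over $\{-k,\dots,k\}^d$, or over $\{0,\dots,k-1\}^d$, converge to $\mathbb EX$ almost surely and in $L^2$. This is the ergodic theorem [16, Chapter 6].

Call $X$ *local* if it depends on finitely many capacities. For a bounded local $X$, almost surely,
$$\frac1{n^d}\sum_{x\in\mathbb Z^d}\psi(x/n)\,X\circ\theta_x\longrightarrow\mathbb EX\int\psi\qquad\text{for all }\psi\in\mathcal C_c(\mathbb R^d).\tag{2.3}$$
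Indeed, the variance of the left side is $O(n^{-d})$, which is summable, and it suffices to treat countably many $\psi$.

### 2.3. Earlier work

Theorem 1.4 was first obtained in [6, 7, 8] through large deviation estimates. A general continuous max-flow min-cut theorem is due to Nozawa [19]. Dembin and Théret [12, 13] later established large deviation principles for streams and cutsets. Related interfacial energies on lattices have been studied by $\Gamma$-convergence; see [5].

The proof of Theorems 1.1 and 1.2 in [9] draws on three substantial results: Zhang's bound of order $n^{d-1}$ on the size of a minimal cutset [23], the covering and local modification of cutsets from [7], and the polyhedral approximation theorem of [6]. None of them is used below.

Several of our ideas come from elsewhere. The three inequalities of Section 3 are the scheme of [9]. The comparison between a mean velocity and a flow in a flat cylinder, which underlies Lemma 4.1, appears in [9, Section 4.5]. Describing an effective energy through divergence-free fields is classical in homogenization [15]; for interfaces in periodic media, see Chambolle and Thouroude [10]. Aldous [2] averages optimal lattice flows over translations in a different optimization problem. Proposition 6.2 is a div–curl argument in the manner of Murat and Tartar [18]. The use of connectedness in place of quantitative estimates is in the spirit of Zhikov [24].

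## 3. Organization of the proof

Section 4 constructs, for each direction $v$, a stationary stream whose mean $w$ satisfies $w\cdot v=\nu(v)$. Section 5 shows that, along subsequences, maximal streams converge to an admissible $\sigma$ with
$$\lim\phi_n/n^{d-1}=\operatorname{flow}(\sigma).$$
Section 6 shows that, along subsequences, minimal cutsets converge to a set $F$ with
$$\operatorname{cap}(F)\le\liminf\phi_n/n^{d-1}.$$
Section 7 proves by smoothing $\sigma$ that
$$\operatorname{flow}(\sigma)\le\operatorname{cap}(F)$$
for all admissible $\sigma$ and $F$. Together these three relations force both limits to be optimal.

The main new step is in Section 6. Since capacities can vanish, the capacity of a cutset does not control its perimeter. It does control the flux of a stationary stream through the cutset. Once we know that the cutset has $o(n^d)$ edges, the ergodic theorem allows us to replace that stream by its mean. The resulting inequality gives the convergence to a set, the finiteness of its perimeter and the lower bound on the capacity.

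## 4. Study of stationary streams

In this section the lattice is $\mathbb Z^d$. For a finite set $D$, let $D^\circ$ be the set of vertices of $D$ whose neighbours all belong to $D$. A *test field on $D$* is a map $f:D\to\mathbb R^d$, extended by zero, such that $|f_i|\le t_i$ and $\operatorname{div}f=0$ on $D^\circ$. Define the bounded local variable
$$m(D,v)=\max_{f\text{ test field on }D}\ \frac1{|D|}\sum_{x\in D}f(x)\cdot v .$$
A maximizer can be chosen measurably, because each vertex of the polytope of test fields is given by one of finitely many linear functions of the capacities.

**Lemma 4.1.** *For each unit vector $v$ there are finite sets $D_k$ such that $|D_k\setminus D_k^\circ|/|D_k|\to0$ and $\mathbb E\,m(D_k,v)\to\nu(v)$.*

*Proof.* Fix $0<h<1$. For $n>1/h$, let $D=n(S+[-h,h]v)\cap\mathbb Z^d$. Then $|D|\sim2hn^d$ and $|D\setminus D^\circ|\le Cn^{d-1}$. At the cost of an error $Cn^{d-1}$ in $|D|\,m(D,v)$, we may restrict the maximum to test fields that vanish on $\partial^eD$. For such a field, summation by parts gives
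$$\sum_xf(x)\cdot v=-\sum_{x\in D\setminus D^\circ}(x\cdot v)\operatorname{div}f(x).\tag{4.1}$$

Let $U\subset D$ be the source side of a cut of capacity $\tau_n(S,h)$. It contains the lower boundary and avoids the upper boundary. We have
$$\sum_{x\in U}\operatorname{div}f(x)\le\tau_n(S,h),$$
with equality when $f$ is a maximal flow in the cylinder, which is a test field.

Replace $x\cdot v$ in (4.1) by $hn(1-2\cdot\mathbf 1_U(x))$. At the vertices of $D\setminus D^\circ$ with $|x\cdot v|>hn-1$, the change is at most $1$. The other vertices of $D\setminus D^\circ$ are within distance $1$ of the lateral faces. There are at most $Chn^{d-1}$ of them, and the change at each is at most $2hn$. Since $\sum_x\operatorname{div}f(x)=0$, we get
$$\Big|\sum_xf(x)\cdot v-2hn\sum_{x\in U}\operatorname{div}f(x)\Big|\le C(n^{d-1}+h^2n^d).$$
Maximizing over $f$ and using (1.1) gives $\limsup_n|\mathbb E\,m(D,v)-\nu(v)|\le Ch$. Take $h=1/k$ and then $n$ large enough. ∎

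A *stationary stream* is a measurable function $g$ of $\omega$, with values in $\mathbb R^d$, such that the field $G(x)=g\circ\theta_x$ almost surely satisfies $|G_i|\le t_i$ and $\operatorname{div}G=0$ on $\mathbb Z^d$.

**Proposition 4.2.** *For each unit vector $v$ there is a stationary stream $g_v$ whose mean $w_v=\mathbb Eg_v$ satisfies $w_v\cdot v=\nu(v)$.*

*Proof.* Let $f^k(\cdot,\omega)$ be a maximizer for $m(D_k,v)$, and set
$$G^k(x,\omega)=\frac1{|D_k|}\sum_{z\in\mathbb Z^d}f^k(x-z,\theta_z\omega),\qquad g^k=G^k(0,\cdot).$$
Then $G^k(x,\cdot)=g^k\circ\theta_x$ and $\mathbb Eg^k\cdot v=\mathbb E\,m(D_k,v)$. At most $|D_k|$ terms of the sum are nonzero, and each has its $i$-th component bounded in absolute value by $t_i(x,\omega)$. Hence $|g^k_i|\le t_i(0)$. The divergence of $f^k$ is supported on $D_k\setminus D_k^\circ$ and its neighbours, so
$$\Big|\sum_i\big(g_i^k-g_i^k\circ\theta_{-\mathbf e_i}\big)\Big|=|\operatorname{div}G^k(0)|\le C\,\frac{|D_k\setminus D_k^\circ|}{|D_k|}\longrightarrow0 .$$
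Any weak limit point of $(g^k)$ in $L^2(\mathbb P)$ therefore has the required properties. ∎

Fix a countable dense set $\mathcal D$ of unit vectors. The vectors $w_v$ are bounded and $\nu$ is continuous. Letting $v\to\xi$ in $\mathcal D$, we obtain
$$\sup_{v\in\mathcal D}w_v\cdot\xi\ \ge\ \nu(\xi)\qquad\text{for every unit vector }\xi.\tag{4.2}$$
In particular, under (H3) the vectors $w_v$, $v\in\mathcal D$, span $\mathbb R^d$.

## 5. Study of maximal streams

**Proposition 5.1.** *Almost surely, every subsequence of every sequence of maximal streams has a further subsequence along which $\mu_n$ converges weakly to $\sigma\mathcal L^d$, where $\sigma$ is admissible and $\phi_n/n^{d-1}\to\operatorname{flow}(\sigma)$.*

*Proof.* We work on the event where (2.3) holds for the countably many variables $m(D,v)$, $v\in\mathcal D$.

*Step 1: Compactness.* Let $f_n$ be the field defining $\mu_n$. Set it to zero on the edges with both endpoints in $\Gamma^1_n$. This preserves admissibility and the flow, and changes $\mu_n$ by $O(1/n)$ in total variation. We now have $\operatorname{div}f_n\ge0$ on $\Gamma^1_n$.

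The fields $\sigma_n=I_nf_n$ are uniformly bounded and supported in $\widehat\Omega_n$. Along a subsequence they converge weakly-$*$ in $L^\infty$ to a field $\sigma$ that vanishes a.e. outside $\Omega$. Passing from $\mu_n$ to $\sigma_n\mathcal L^d$ only spreads each atom over the two adjacent cubes. So $\mu_n$ converges weakly to $\sigma\mathcal L^d$.

*Step 2: Divergence, boundary conditions and flow.* The function $\operatorname{div}\sigma_n$ is supported in $\widehat{\Gamma^1_n}\cup\widehat{\Gamma^2_n}$. On the first set it is nonnegative and has integral $\phi_n/n^{d-1}$. Thus $\operatorname{div}\sigma=0$ in $\Omega$, and by (G3),
$$\int_\Gamma\psi\,\sigma\cdot v_\Omega\,d\mathcal H^{d-1}=-\lim_n\int\psi\operatorname{div}\sigma_n,\qquad\psi\in\mathcal C_c^\infty(\mathbb R^d).$$
We make three choices of $\psi$.

- Functions supported away from $\overline{\Gamma^1}\cup\overline{\Gamma^2}$ give $\sigma\cdot v_\Omega=0$ a.e. on $\Gamma\setminus(\Gamma^1\cup\Gamma^2)$, because the relative boundaries are negligible.
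- Nonnegative functions supported away from $\overline{\Gamma^2}$ give $\sigma\cdot v_\Omega\le0$ a.e. on $\Gamma^1$.
- A function equal to $1$ near $\overline{\Gamma^1}$ and to $0$ near $\overline{\Gamma^2}$ gives $\phi_n/n^{d-1}\to\operatorname{flow}(\sigma)$.

*Step 3: Capacity constraint.* Fix $v\in\mathcal D$, a finite set $D$ and a nonnegative $\psi\in\mathcal C_c(\Omega)$. For large $n$ and every $x\in\mathbb Z^d$ with $\psi(x/n)\ne0$, the map $y\mapsto f_n((x+y)/n)$ restricts to a test field on $D$ for $\theta_x\omega$. Hence
$$\frac1{|D|}\sum_{y\in D}f_n\Big(\frac{x+y}n\Big)\cdot v\le m(D,v)\circ\theta_x .$$
Multiply by $n^{-d}\psi(x/n)$ and sum over $x$. By the uniform continuity of $\psi$ and (2.3), the limit is
$$\int\psi\,\sigma\cdot v\le\mathbb E\,m(D,v)\int\psi .$$
Lemma 4.1 now gives $\sigma\cdot v\le\nu(v)$ a.e., simultaneously for all $v\in\mathcal D$. Continuity extends this to all unit vectors. ∎

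## 6. Study of minimal cutsets

### 6.1. A crude bound on the size

Let $N_n$ be the number of edges in a minimal cutset.

**Lemma 6.1.** *Almost surely, $N_n=o(n^d)$.*

*Proof.* Call an edge open if its capacity is positive. The idea is that, in most boxes, the infinite open cluster lies on one side of the cutset, and the finite clusters can be moved to that side at no cost.

*Step 1: Choice of the boxes.* Let $Q=\{0,\dots,K-1\}^d$. A vertex of $Q$ is *enclosed* if its open cluster is contained in $Q$. Two vertices are *$L$-linked* if they are joined by a path of at most $L$ edges, each of capacity at least $1/L$. Define the local variable
$$Y=\min_{a\in Q}\big|\{x\in Q: x\text{ is neither enclosed nor $L$-linked to }a\}\big|.$$
Choose a minimizer $a$, call it the *root* of $Q$, and call the $Y$ vertices counted *exceptional*.

By (P2), the vertices of $Q$ that lie in an infinite cluster are pairwise $L$-linked once $L$ is large. Therefore
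$$\limsup_{L\to\infty}\mathbb EY\le\sum_{x\in Q}\mathbb P(\text{the cluster of $x$ is finite and leaves }Q).$$
The right side is $o(K^d)$, since the summand tends to zero as the distance from $x$ to $\mathbb Z^d\setminus Q$ grows. Given $\varepsilon>0$, fix $K\ge1/\varepsilon$ and $L\ge1$ such that $\mathbb EY\le\varepsilon K^d$.

The translates of $Q/n$ form $K^d$ tilings of $\mathbb Z^d_n$. By (2.3), almost surely for large $n$, one of these tilings has at most $C\varepsilon n^d$ exceptional vertices in its tiles meeting $\Omega_n$. We use that tiling.

*Step 2: A competitor.* Let $E$ be a minimal cutset and $A=r(E)$. A tile is *quiet* if every vertex within $L$ steps of it belongs to $\Omega_n$ and touches no edge of $E$ of capacity at least $1/L$. There are at most $L\phi_n$ such edges. By (2.2), all but $O_{K,L}(n^{d-1})$ of the tiles meeting $\Omega_n$ are quiet.

In a quiet tile, the vertices $L$-linked to the root are on the same side as the root, either $A$ or $\Omega_n\setminus A$. Move all the enclosed vertices of the tile to that side. Doing this in every quiet tile gives a set $A'\subset\Omega_n$ that agrees with $A$ on $\Gamma_n$.

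We have assigned whole clusters to one side, so every open edge of $\partial^eA'$ belongs to $\partial^eA$. Thus $\partial^eA'\cap\Pi_n$ has capacity at most $\phi_n$. It contains a cutset, whose capacity must then equal $\phi_n$. Each edge of $\partial^eA'\cap\Pi_n$ joins two tiles, lies in a tile that is not quiet, or touches an exceptional vertex. Hence
$$N_n\le|\partial^eA'\cap\Pi_n|\le Cn^d/K+O_{K,L}(n^{d-1})+C\varepsilon n^d .$$
Let $n\to\infty$, and then $\varepsilon\to0$ along a sequence. ∎

### 6.2. Compactness and lower semicontinuity

To a set $E$ of edges of $\mathbb Z^d_n$ we associate the measure
$$\lambda[E]=\sum_{e\in E}t(e)\,\mathcal H^{d-1}|_{\pi(e)},$$
whose total mass is $V(E)/n^{d-1}$.

**Proposition 6.2.** *Assume* (H3). *Almost surely the following holds. Let $A_n\subset\mathbb Z^d_n$ be sets, defined along a subsequence and contained in a fixed ball, such that*
$$|\partial^eA_n|=o(n^d),\qquad V(\partial^eA_n)=O(n^{d-1}).$$
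*Along a further subsequence, $\widehat A_n$ converges for $\mathfrak d$ to a set $F$ of finite perimeter in $\mathbb R^d$, and $\lambda[\partial^eA_n]$ converges weakly to a measure*
$$\lambda\ \ge\ \nu(v_F)\,\mathcal H^{d-1}|_{\partial^*F}.$$

*Proof.* For $v\in\mathcal D$ and $K\ge1$, put $Q=\{0,\dots,K-1\}^d$ and
$$h_{v,K}=K^{-d}\sum_{z\in Q}g_v\circ\theta_z-w_v .$$
We work on the event where all the fields $x\mapsto g_v\circ\theta_x$ satisfy their constraints and the pointwise ergodic theorem holds for all the variables $|h_{v,K}|^2$. This event does not depend on $(A_n)$.

Write $u_n=\mathbf 1_{\widehat A_n}$ and $\lambda_n=\lambda[\partial^eA_n]$. After extraction, $u_n\to u$ weakly-$*$ in $L^\infty$ and $\lambda_n\to\lambda$ weakly.

*Step 1: Testing against a stationary stream.* Let $\psi_n$ be continuous functions that converge locally uniformly to $\psi$, and whose distributional gradients are bounded in $L^2(\mathbb R^d)$. We claim that
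$$\limsup_n\Big|\int u_n\,w_v\cdot\nabla\psi_n\Big|\le\int|\psi|\,d\lambda\qquad\text{for all }v\in\mathcal D.\tag{6.1}$$

Let $G_n$ be the interpolation of the field $x\mapsto g_v\circ\theta_{nx}$ on $\mathbb Z^d_n$. It is divergence-free, and its normal component on $\pi(e)$ is at most $t(e)$ in absolute value. Integration by parts on the cubes of $\widehat A_n$ gives
$$\Big|\int u_nG_n\cdot\nabla\chi\Big|\le\int|\chi|\,d\lambda_n\tag{6.2}$$
for smooth $\chi$. By mollification, this extends to continuous $\chi$ with $\nabla\chi\in L^2$.

Let $T$ be the averaging operator $TH(y)=K^{-d}\sum_{z\in Q}H(y+z/n)$. Applying (6.2) to the functions $\psi_n(\cdot-z/n)$ and averaging over $z\in Q$, we find
$$\limsup_n\Big|\int T(u_nG_n)\cdot\nabla\psi_n\Big|\le\int|\psi|\,d\lambda .\tag{6.3}$$

The bounded fields $T(u_nG_n)$ and $u_nTG_n$ agree a.e. on the cube around $x$ unless $x+Q/n$ contains an edge of $\partial^eA_n$. So they agree outside a set of volume at most $K^d|\partial^eA_n|/n^d$, which tends to zero. Moreover, $TG_n-w_v$ is the interpolation of $x\mapsto h_{v,K}\circ\theta_{nx}$. The pointwise ergodic theorem therefore gives
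$$\limsup_n\|T(u_nG_n)-u_nw_v\|_2^2\le C'\,\mathbb E|h_{v,K}|^2,$$
where $C'$ depends only on $d$ and the ball. The right side tends to zero as $K\to\infty$, by the $L^2$ ergodic theorem. With (6.3) and the Cauchy–Schwarz inequality, this proves (6.1).

*Step 2: The convergence is strong.* Let $\kappa(y)=c_d\,y/|y|^d$ be the gradient of the fundamental solution of the Laplacian, and set $\Psi_n=\kappa*(u_n-u)$. Then $\operatorname{div}\Psi_n=u_n-u$. By Plancherel's theorem,
$$\|\partial_j\Psi_{n,i}\|_2\le\|u_n-u\|_2,$$
since the corresponding Fourier multiplier is $\xi_i\xi_j/|\xi|^2$.

The kernel $\kappa$ is locally integrable. The functions $u_n-u$ are uniformly bounded, are supported in a fixed ball, and tend weakly-$*$ to zero. Hence $\Psi_n\to0$ pointwise. By the continuity of translations in $L^1$, the $\Psi_n$ are locally equicontinuous, so the convergence is locally uniform.

We can thus apply (6.1) with $\psi_n=\Psi_{n,i}$ and $\psi=0$. Since the $w_v$ span $\mathbb R^d$, we get $\int u_n\,w\cdot\nabla\Psi_{n,i}\to0$ for every $w\in\mathbb R^d$. Take $w=\mathbf e_i$ and sum over $i$:
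$$\int u_n(u_n-u)\longrightarrow0 .$$
Also $\int u(u_n-u)\to0$, by weak convergence. Hence $u_n\to u$ in $L^2$, and $u$ is the indicator function of a set $F$.

*Step 3: The lower bound.* Take $\psi_n=\psi\in\mathcal C_c^\infty(\mathbb R^d)$ in (6.1). This gives
$$\Big|\int_Fw_v\cdot\nabla\psi\Big|\le\int|\psi|\,d\lambda .$$
Since the $w_v$ span $\mathbb R^d$, the set $F$ has finite perimeter. By (G1), the inequality says that $\lambda\ge|w_v\cdot v_F|\,\mathcal H^{d-1}|_{\partial^*F}$. So the absolutely continuous part of $\lambda$ with respect to $\mathcal H^{d-1}|_{\partial^*F}$ has density at least $\sup_{v\in\mathcal D}w_v\cdot v_F$. By (4.2), this density is at least $\nu(v_F)$. ∎

### 6.3. The boundary terms

**Proposition 6.3.** *Assume* (H3). *Almost surely the following holds. Let $E_n$ be cutsets, defined along a subsequence, with $|E_n|=o(n^d)$ and $V(E_n)=O(n^{d-1})$. Along a further subsequence, $R(E_n)$ converges for $\mathfrak d$ to a set $F\subset\Omega$ of finite perimeter, and*
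$$\operatorname{cap}(F)\le\lim_n V(E_n)/n^{d-1}.$$

*Proof.* We apply Proposition 6.2 to both sides of the cutset. Put $A_n=r(E_n)$ and $A_n'=\Omega_n\setminus A_n$.

An edge of $\partial^eA_n\setminus E_n$ leaves $\Omega_n$ from a vertex of $\Gamma_n\setminus\Gamma^2_n$. Likewise, an edge of $\partial^eA'_n\setminus E_n$ leaves $\Omega_n$ from a vertex of $\Gamma_n\setminus\Gamma^1_n$. By (2.2), both sequences satisfy the assumptions of Proposition 6.2. After extraction, $\widehat A_n\to F\subset\Omega$ and $\widehat{A'_n}\to\Omega\setminus F$, and the measures $\lambda[\partial^eA_n]$, $\lambda[\partial^eA_n']$, $\lambda[E_n]$ have weak limits $\lambda$, $\lambda'$, $\lambda^E$.

By (2.1), the extra edges described above accumulate only on the closed sets $\Gamma\setminus\Gamma^2$ and $\Gamma\setminus\Gamma^1$, respectively. Thus $\lambda\le\lambda^E$ outside the first set, and $\lambda'\le\lambda^E$ outside the second. Since $\Omega\cup\Gamma^2$ and $\Gamma^1$ are disjoint,
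$$\lim_n\frac{V(E_n)}{n^{d-1}}=\lambda^E(\mathbb R^d)\ge\lambda(\Omega\cup\Gamma^2)+\lambda'(\Gamma^1)\ge\operatorname{cap}(F).$$
The last inequality follows from Proposition 6.2 and (G2). ∎

## 7. Continuous max-flow min-cut theorem

### 7.1. Comparison of continuous streams and cutsets

**Lemma 7.1.** *If $\sigma$ is an admissible continuous stream and $F\subset\Omega$ has finite perimeter, then $\operatorname{flow}(\sigma)\le\operatorname{cap}(F)$.*

*Proof.* For a smooth stream this follows from the Gauss–Green formula. We reduce to that case by averaging $\sigma$ over points inside $\Omega$.

*Step 1: Smoothing.* Since $\Omega$ is Lipschitz, we can cover $\overline\Omega$ by finitely many open sets $O_j$ and choose smooth compactly supported probability densities $\rho_j$ such that, for all small $\varepsilon>0$,
$$x+\varepsilon\operatorname{supp}\rho_j\subset\Omega\qquad\text{for all }x\in\overline\Omega\cap O_j .$$
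In a boundary chart, it suffices to take $\rho_j$ supported in a narrow open cone pointing into $\Omega$. Let $(\chi_j)$ be a smooth partition of unity on $\overline\Omega$ subordinate to $(O_j)$, and set
$$\sigma_\varepsilon^j(x)=\int\sigma(x+\varepsilon y)\rho_j(y)\,dy,\qquad\sigma_\varepsilon=\sum_j\chi_j\sigma^j_\varepsilon .$$
The field $\sigma_\varepsilon$ is smooth and tends to $\sigma$ in $L^1(\Omega)$. Being an average of values of $\sigma$, it satisfies $|\sigma_\varepsilon\cdot v|\le\nu(v)$ on $\overline\Omega$ for every unit vector $v$. Each $\sigma^j_\varepsilon$ is divergence-free in $\Omega\cap O_j$, so
$$\operatorname{div}\sigma_\varepsilon=\sum_j\nabla\chi_j\cdot\sigma^j_\varepsilon\longrightarrow\sum_j\nabla\chi_j\cdot\sigma=0\qquad\text{in }L^1(\Omega).$$

Write $\gamma=\sigma\cdot v_\Omega$. For $\psi\in\mathcal C_c^\infty(\mathbb R^d)$, (G1) and (G3) give
$$\int_\Gamma\psi\,\sigma_\varepsilon\cdot v_\Omega\,d\mathcal H^{d-1}=\int_\Omega(\sigma_\varepsilon\cdot\nabla\psi+\psi\operatorname{div}\sigma_\varepsilon)\longrightarrow\int_\Gamma\psi\gamma\,d\mathcal H^{d-1}.$$
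The functions $\sigma_\varepsilon\cdot v_\Omega$ are uniformly bounded, so they converge to $\gamma$ weakly-$*$ in $L^\infty(\Gamma)$. In particular, $|\gamma|\le\nu(v_\Omega)$ a.e.

*Step 2: The Gauss–Green formula on $F$.* Put $\Gamma_F=\Gamma\cap\partial^*F$. By (G1) and (G2),
$$-\int_{\Gamma_F}\sigma_\varepsilon\cdot v_\Omega\,d\mathcal H^{d-1}=\int_{\Omega\cap\partial^*F}\sigma_\varepsilon\cdot v_F\,d\mathcal H^{d-1}-\int_F\operatorname{div}\sigma_\varepsilon .$$
Letting $\varepsilon\to0$ yields $-\int_{\Gamma_F}\gamma\,d\mathcal H^{d-1}\le\int_{\Omega\cap\partial^*F}\nu(v_F)\,d\mathcal H^{d-1}$. Since $\gamma$ vanishes outside $\Gamma^1\cup\Gamma^2$,
$$\operatorname{flow}(\sigma)=-\int_{\Gamma_F}\gamma\,d\mathcal H^{d-1}+\int_{\Gamma^2\cap\Gamma_F}\gamma\,d\mathcal H^{d-1}-\int_{\Gamma^1\setminus\Gamma_F}\gamma\,d\mathcal H^{d-1}.$$
By the preceding bounds and (G2), these three terms are at most the contributions to $\operatorname{cap}(F)$ of $\Omega$, $\Gamma^2$ and $\Gamma^1$, respectively. ∎

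### 7.2. End of the proofs of Theorems 1.1–1.4

If (H3) fails, then $\nu=0$. The only admissible continuous stream is $0$, and every set of finite perimeter has capacity $0$. Theorem 1.3 is then immediate, and Theorems 1.1 and 1.4 follow from Proposition 5.1.

Assume (H3), and fix a configuration for which Proposition 5.1, Lemma 6.1 and Proposition 6.3 hold. Consider any maximal streams $\mu_n$ and minimal cutsets $E_n$. Every subsequence has a further subsequence along which $\mu_n\to\sigma\mathcal L^d$ and $R(E_n)\to F$ as in these propositions. With Lemma 7.1, we obtain
$$\operatorname{cap}(F)\le\lim_n\frac{\phi_n}{n^{d-1}}=\operatorname{flow}(\sigma)\le\phi^b_\Omega\le\phi^a_\Omega\le\operatorname{cap}(F).$$
All these quantities are equal. Thus $\sigma\in\Sigma^b$ and $F\in\Sigma^a$, which proves Theorem 1.3. Since the initial subsequence was arbitrary, Theorems 1.1, 1.2 and 1.4 follow. ∎

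### 7.3. Other couplings of the lattices

Suppose now only that, for each $n$, the capacities on $\mathbb Z^d_n$ are i.i.d. with law $\Lambda$, with arbitrary dependence between different $n$. We check that the almost sure statements remain true.

The proof of (2.3) does not involve the coupling. So Proposition 5.1 and Lemma 6.1 still hold, and this settles the case where (H3) fails. Assume (H3).

*Step 1: A deterministic bound on the size.* We claim that there are numbers $b_n=o(n^d)$, with $b_n\le n^{2d-5/2}$, such that almost surely $N_n\le b_n$ for large $n$.

For $d\ge3$, use Lemma 6.1 to choose an increasing sequence $(n_k)$ with $\mathbb P(\sup_{n\ge n_k}N_n/n^d>1/k)\le2^{-k}$. Then $b_n=n^d/k$ for $n_k\le n<n_{k+1}$ works.

For $d=2$ we have $p_c=1/2$, and the size of a subcritical cluster has an exponential tail [14, Theorems 11.11 and 6.75]. Choose $\delta>0$ with $\Lambda([0,\delta))<1/2$. Call an edge, and its dual edge, *weak* if its capacity is less than $\delta$. By the Borel–Cantelli lemma, almost surely for large $n$, every cluster of weak dual edges within distance $1$ of $\Omega$ has at most $\log^2n$ edges.

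Let $E$ be a minimal cutset, $A=r(E)$ and $e\in E$. Some self-avoiding path of $\Pi_n$ from $\Gamma^1_n$ to $\Gamma^2_n$ meets $E$ only at $e$. This path meets $\partial^eA$ exactly at $e$. The dual of $\partial^eA$ is a union of circuits, and we take one that crosses $e$.

- If all its edges are weak, it has length at most $\log^2n$. The path crosses it exactly once, so it surrounds a vertex of $\Gamma_n$.
- Otherwise, $e$ is within $O(\log^2n)$ steps of an edge of $\partial^eA$ that is not weak. By (2.2) there are $O(n)$ such edges.

In both cases $e$ is within $O(\log^2n)$ steps of a set of $O(n)$ vertices that does not depend on $e$. Hence $N_n=O(n\log^4n)$, and $b_n=n^{3/2}$ works.

*Step 2: Concentration.* For $\varepsilon\ge0$, let $Z_n^\varepsilon$ be the minimum of $V(E)/n^{d-1}$ over the deterministic family of cutsets satisfying
$$|E|\le b_n,\qquad\inf_{F\in\Sigma^a}\mathfrak d(R(E),F)\ge\varepsilon .$$
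If this family is empty, put $Z_n^\varepsilon=+\infty$. For the coupling of Section 1.1, apply Proposition 6.3 along a subsequence realizing the lower limit. It shows that, almost surely,
$$\liminf_nZ_n^0\ge\phi_\Omega,\qquad\liminf_nZ_n^\varepsilon>\phi_\Omega\quad\text{for }\varepsilon>0.\tag{7.1}$$

Talagrand's inequality [17, Corollary 4.10] states that a convex $1$-Lipschitz function of independent $[0,1]$-valued variables differs from its median by at least $s$ with probability at most $4e^{-s^2/4}$. When it is finite, $Z_n^\varepsilon$ is a concave function of the capacities, with Euclidean Lipschitz constant at most $\sqrt{b_n}/n^{d-1}\le n^{-1/4}$. Its median $z_n^\varepsilon$ therefore satisfies
$$\mathbb P(|Z_n^\varepsilon-z_n^\varepsilon|\ge\eta)\le4\exp\big(-\eta^2\sqrt n/(4M^2)\big).$$
This bound is summable. So in every coupling, $\liminf_n Z_n^\varepsilon$ is almost surely equal to the same constant $\liminf_n z_n^\varepsilon$, and (7.1) holds for all rational $\varepsilon$.

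By Step 1, $\phi_n/n^{d-1}=Z_n^0$ for large $n$. The first part of (7.1) and Proposition 5.1 then give Theorems 1.1 and 1.4. By the second part, for each rational $\varepsilon>0$ we eventually have $\phi_n/n^{d-1}<Z_n^\varepsilon$. Every minimal cutset $E$ then has $R(E)$ within distance $\varepsilon$ of $\Sigma^a$, which is Theorem 1.2. ∎
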